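# Stochastic Makespan Minimization on Identical Machines Is Hard to Approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem $P\|\mathbb E[C_{\max}]$, in which $n$ jobs with independent random processing times are scheduled on $m$ identical machines by a non-anticipatory policy. The deterministic problem has a polynomial-time approximation scheme (PTAS). For the stochastic problem, the standard guarantee is the factor 2 of list scheduling.

We show that the stochastic problem has no PTAS unless NP has randomized subexponential-time algorithms. Under the Exponential Time Hypothesis, the optimal value is hard to approximate within a fixed factor $1+\varepsilon$. This holds even if all processing times are integers bounded by a constant, a case in which the deterministic problem is solvable exactly in polynomial time. The same instances give hardness for two criteria in stochastic extensible bin packing: the expected cost of the most extended bin, and the probability that no bin is extended.

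## 1 Stochastic Makespan Minimization

In $P\|\mathbb E[C_{\max}]$, we process $n$ jobs without preemption on $m$ identical machines. The processing times are independent with known distributions, and each is observed only as its job runs. The goal is to minimize the expected time at which the last job ends.

This is the bottleneck counterpart of the *stochastic extensible bin packing problem* (SEBP), which Sagnol and Schmidt genannt Waldschmidt [20] studied as a model of surgery scheduling. In SEBP, a machine finishing at time $X_i$ costs $\max(X_i,1)$, and these costs are added. They show that a simple fixed assignment is within a factor $1+e^{-1}$ of the best adaptive policy, and that this is the exact price of fixed assignments. The natural next question is how well an efficient algorithm can approximate the best adaptive policy when it may adapt as well. We answer it for the time at which the last operating room closes: not arbitrarily well.

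**Related work.** Deterministic makespan minimization has a PTAS by Hochbaum and Shmoys [11]. Graham's analysis [9] applies to each realization, so list scheduling is a 2-approximation for the stochastic problem. Policies with restricted adaptivity are analyzed in [21]. Against the best *fixed assignment*, constant factors are known in general [15, 10], and approximation schemes for exponential and Poisson jobs [8, 5].

Against the best *adaptive* policy, approximation schemes exist for stochastic knapsack with slightly enlarged capacity and for related dynamic programs [3, 16, 6]. For the total completion time of Bernoulli jobs, there is a PTAS for constantly many sizes [1] and a quasi-polynomial scheme in general [12]. The closest lower bound is due to Moseley, Pruhs, Uetz and Zhou [18], who prove that computing the optimal expected total completion time *exactly* is #P-hard; see also [12]. To the best of our knowledge, no earlier result excludes a PTAS for $P\|\mathbb E[C_{\max}]$.

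Our proof uses several known ideas: divisible item sizes [4], blocking jobs as in [18], Poisson limits of rare outcomes as in [20, 16], and sampling by expander walks [7]. Ruling out a PTAS through a subexponential-time reduction follows the example of Khot [14].

**Stochastic scheduling.** A *policy* starts jobs on free machines, based only on what it has observed so far; see [17]. It may leave machines idle. As in [18, 21], a job of length zero completes at once, and the policy may react at the same instant. We write $OPT$ for the optimal expected makespan. An algorithm *implements* a policy if it computes the policy's decisions from the observed history. The Exponential Time Hypothesis (ETH) [13] implies that 3-SAT cannot be decided in time $2^{o(|\varphi|)}$, where $|\varphi|$ is the number of clauses.

**Organization and Main results.** Our main result is Theorem 7.1. For every $\alpha>0$, it reduces 3-SAT in time $2^{O(|\varphi|^\alpha)}$ to instances with bounded integer processing times and a constant gap in $OPT$. The inapproximability results follow in Corollary 7.2.

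The instance is built in Section 2 from a vertex cover instance. With $L=\Theta(\log\log n)$ and a large constant $s$, it makes the policy play the following game.

1. The policy chooses a small set of vertices.
2. It sees $sL$ random hints, one after another. After each hint it may enter a lottery with winning chance of order $1/L$, and a good hint improves this chance. It then declares a set $r$, containing at most about half of the lotteries, that should contain all those it entered.
3. A last lottery may select an index $j\le L$. The policy wins if its vertices cover the $j$-th edge sampled by $r$ and its declaration passes a spot check at $j$.

A good policy must keep $r$ close to the random set of good hints. It therefore has little control over the tested edge, which can range over $2^{\Theta(sL)}$ edges, an arbitrarily large fixed power of $\log n$.

Two devices realize this game. In a *track*, random fluctuations grow from round to round, as in the law of the iterated logarithm, so a lucky deviation must be used before the next round. A *key* names the way in which the policy claims to win, and variance prevents it from mixing different keys.

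Section 3 translates schedules into inequalities. Section 4 analyzes the keys, and Section 5 the tracks and the stored choices. Section 6 bounds the probability of winning, and Section 7 concludes the proof.

## 2 The instance

In this section we describe the reduction. We rely on two known results.

**Proposition 2.1** ([2, 19]). *There are $\gamma>0$ and a polynomial-time map from 3-CNF formulas $\varphi$ to a list of $4^h$ edges, possibly with repetitions, and an integer $\beta\ge1$, with the following properties. If $\varphi$ is satisfiable, then $\beta$ vertices cover all edges. Otherwise, every set of at most $(1+\gamma)\beta$ vertices leaves at least a $\gamma$-fraction of the list uncovered.*

This is the gap version of vertex cover in graphs of bounded degree, with the edge list padded by repetitions.

**Proposition 2.2** (Chernoff bound for walks on explicit expanders [7]). *There are constants $s_0,c_0>0$ such that the following holds for large $L$. For any string length of at least $2h+s_0L$, there is a polynomial-time map $r\mapsto(e_1(r),\dots,e_L(r))$ from binary strings to list entries. For every set of entries of density at least $\gamma$, at most a $2^{-c_0L}$-fraction of the strings have fewer than $\gamma L/2$ of the $e_j(r)$ in the set.*

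**Notation 2.3.** Fix an integer $s\ge\max(2,2s_0)$ and let $L=\lceil4h/s\rceil$, so that Proposition 2.2 applies to strings of length $sL$. We identify these strings with subsets of $[s]\times[L]$. Let $Y$ be standard normal and $\Psi(x)=\mathbb P[Y\ge x]$. We choose the following constants in order.

- $\delta\in(0,1/2)$ has binary entropy less than $c_0/s$.
- $\Lambda\ge1/\gamma$ satisfies $\mathbb E[(e^Y-\Lambda)^+]\le\delta^2/16$.
- $\lambda>0$ is so small that $S^2\le\eta<1$, where
$$S:=\lambda s\big(\mathbb E[e^Y\mathbf 1_{Y\ge0}]+2\sqrt e\,\Lambda\big),\qquad \eta:=\lambda s\delta^2/128 .$$
- $\omega>0$ and $\nu\in\mathbb N$ satisfy
$$2(s+1)\nu\,\Psi(\omega/\sqrt2)\le\eta,\qquad(1-\Psi(\omega/2))^\nu\le\eta .$$
They exist because $\Psi(\omega/\sqrt2)/\Psi(\omega/2)\to0$ as $\omega\to\infty$. We put $I=4(s+1)\nu$.

All asymptotics refer to $L\to\infty$ with these constants fixed, and $\tilde O(x)$ means $2^{O(L^2)}x$. We tacitly round cardinalities to integers, and other real parameters to $O(\log m)$ bits. No estimate is affected.

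There are four kinds of jobs. *Items* carry the game, *walls* determine when items can run, *key jobs* supply space, and *tokens* consume it.

**Items.** There are $s+3$ *modules*, numbered in this order: the *vertex table*, $s$ *scouting tracks*, the *string table*, and the *final track*. Module $g$ has scale and unit
$$N_g=2^{1000^g\cdot10^L},\qquad u_g=10^{I+6(s+4-g)} .$$
Within a module we write $N$ and $u$, and we set $\ell_c=10^{5-c}u$ for $c=0,\dots,4$ and $\Delta=\ell_3-\ell_4-u$. Later modules thus have far more jobs, and much shorter items.

An item either *vanishes*, meaning that it has length 0, or is *real*. A real item has one of the following lengths.

| plain | mark 1 | mark 2 | mark 3 | mark 4 | overrun |
|---|---|---|---|---|---|
| $u$ | $\ell_1-\Delta$ | $\ell_2-\Delta$ | $\ell_3-1$ | $\ell_4-1$ | $\ell_0+u$ |

A real item overruns with probability $N^{-1/3}$. Probabilities of marks are also conditional on being real, and are zero unless stated otherwise.

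Items come in *classes* of identically distributed jobs. Each module has $J$ *indexed classes* of $N$ items each. In indexed class $v\in[J]$, marks 1 and 2 have probabilities
$$\pi_1(v)=N^{-0.62}\,v/J,\qquad \pi_2(v)=N^{-0.58}\,(2-v^2/J^2).$$
We also use the numbers
$$t_i=2^{-3^iL^3},\qquad q_k=t_{2L+2-k}.$$
Note that $t_{i+1}=t_i^3$ and $q_k=q_{k+1}^3$. Moreover $t_{2L+2}=N^{-o(1)}$, and every fixed positive power of $t_1$ beats any factor $\tilde O(1)$.

A *table* has only indexed classes. Its items never vanish and have mark 4 with probability $t_1$. The vertex table has one class per vertex and *budget* $\beta$. The string table has budget 1 and one class for each string in
$$\mathcal R=\{r\subseteq[s]\times[L]:\ |r|\le sL/2+L^{2/3}\}.$$

A *track* has $J=L$ and a threshold $K=\Theta(\sqrt{\log L})$. It is defined by $\Psi(K)=\lambda/L$ for scouting tracks and by $\Psi(K)=2s\Lambda\lambda/L$ for the final track. *Block* $k\in[L]$ consists of indexed class $k$ and a *hint class* of $N/K^2$ items. Its items vanish with probability $p_k=L^{-10(L+1-k)}$ and have mark 4 with probability $t_k$. Let $R_k$ be the number of real items in block $k$, and put
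$$\sigma_k^2=Np_k(1-p_k),\qquad A_0=0,\qquad A_k=\sum_{i\le k}\mathbb E[R_i]-K\sigma_k .$$
The track also has a *filler class* $k$ with $C_k=A_k-A_{k-1}$ items. These never vanish and have mark 3 with probability $q_k$.

**Walls.** There are $\bar z=3s+11$ *types*. Module $g$ owns the *early* type $g$, the *probe* type $s+3+g$ and the *rest* type $2s+6+g$. The last two types are called *plus* and *minus*. Let
$$H=10^7u_1,\qquad T=100\bar zH,\qquad a_z=(40\bar z+z)H .$$
These are constants. Type $z$ has $m_z$ *front walls* and $m_z$ *rear walls*, and there are $m=\sum_zm_z$ machines. The types of a module have the following parameters.

| type | $\rho_z$ | $m_z$ |
|---|---|---|
| early | $\ell_1+\ell_2+\ell_3-1$ | $2JN$ in a table, $A_L/(1-N^{-1/3})$ in a track |
| probe | $\ell_1-\Delta$ | $N$ |
| rest | $\ell_1+\ell_2+\ell_3+\ell_4+u$ | twice the number of items |

A front wall has length $a_z$, except that with probability $N^{-1/3}$ it *overruns* and has length $a_z+\rho_z+\ell_0$. Rear walls are deterministic. A $3N^{-1/3}$-fraction of them are *short*, of length $T-a_z-\rho_z-\ell_0$. The others have length $T-a_z-\rho_z$.

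**Keys.** The set $\mathcal K$ contains two kinds of keys.

- A *scouting key* $(i,k)$ *claims* block $k$ of the $i$-th scouting track.
- A *final key* $(r,j,v)$ has $r\in\mathcal R$, $j\in[L]$, and an endpoint $v$ of $e_j(r)$. It claims block $j$ of the final track. It *inspects* class $v$ of the vertex table, class $r$ of the string table, and indexed class $j$ of each scouting track $i$ with $(i,j)\notin r$.

Each module has four *levels* $c=1,\dots,4$, of lengths $\ell_c$. Let $\bar\mu_c$ be the expected number of its items with mark $c$, and let $\zeta=(JL)^{-2}$. A key $\kappa$ has *supply* $\mu_c(\kappa)=2\bar\mu_c$, with three exceptions.

- If $\kappa$ inspects class $v$, then $\mu_c(\kappa)=\bar\mu_c-(1-\zeta)N\pi_c(v)$ for $c=1,2$.
- In a table with budget $\beta'$, every key has $\mu_4(\kappa)=(\beta'+L^{-2})t_1N$.
- If $\kappa$ claims block $k$, then
$$\mu_4(\kappa)=\sum_{i>k}t_i\,\mathbb E[R_i]+t_k^{5/4}\sqrt N,\qquad \mu_3(\kappa)=\sum_{i\le k}q_iC_i+q_{k+1}^{5/4}\sqrt N .$$

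There are also $I$ *key levels*, where key level $i$ has length $\ell'_i=10^{I+1-i}$. Put $Q=2^L$ and identify the keys with distinct points of $[Q]^{s+1}$. Let
$$B=N_{s+3}^{10},\qquad W_1=B^{100},\qquad W_{i+1}=(W_iB^{2Q})^{100},\qquad M=W_{I+1}.$$
For every coordinate $d\in[s+1]$ and each sign $\pm$, there are $\nu$ *tests*. Each test owns two consecutive key levels $i$ and $i+1$. For such a test, let $V(\kappa)=W_iB^{Q\pm\kappa_d}$ and $V^*=W_iB^{2Q}$, and define
$$\begin{aligned}
\mu_i^-(\kappa)&=V(\kappa), & \mu_i(\kappa)&=V(\kappa)+\omega\sqrt{V(\kappa)},\\
\mu_{i+1}^-(\kappa)&=W_{i+1}\big(2-V(\kappa)/V^*\big), & \mu_{i+1}(\kappa)&=\mu^-_{i+1}(\kappa)+W_{i+1}^{2/3}.
\end{aligned}$$

**Key jobs.** The plus and minus types have $m_z=|\mathcal K|M$. Their rear walls are the *key jobs*, $M$ for each key.

A plus job of key $\kappa$ normally has length $T-a_z$. For each level of length $\ell$ and supply $\mu(\kappa)$, it *hits* this level with probability $\mu(\kappa)/M$, and then has length $T-a_z-(\ell-1)$. A plus front wall has length $a_z-1$ with probability $1/|\mathcal K|$, and $a_z$ otherwise.

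A minus job of key $\kappa$ normally has length $T-a_z-\rho_-$, where $\rho_-=\sum_i\ell'_i$. It hits key level $i$ with probability $\mu^-_i(\kappa)/M$, and then has length $T-a_z-(\ell'_1+\dots+\ell'_i-1)$. A minus front wall has length $a_z$ with probability $1/|\mathcal K|$, and $a_z-1$ otherwise.

In both types, a key job is *selected* if the front wall on its machine takes the value of probability $1/|\mathcal K|$.

**Tokens.** For level $c$ of a module, define the following random variable, which refers to the walls and items of that module and does not depend on the policy:
$$\mathrm{Base}_c=\sum_{\text{non-overrunning front walls}}\lfloor\rho_z/\ell_c\rfloor+\frac{\ell_0}{\ell_c}\big(\#\text{short rear walls}-\#\text{overrunning walls and items}\big).$$
For $c=4$ we add $9\,(\#\text{plus jobs hitting level 3}-\#\text{items with mark 3})$. The *tolerances* are
$$\mathrm{err}_1=N^{0.34},\quad\mathrm{err}_2=N^{0.39},\quad\mathrm{err}_3=N^{0.43},\quad\mathrm{err}_4=t_{L+1}\sqrt N .$$
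For key level $i$, put $\mathrm{Base}_i=|\mathcal K|M\lfloor\rho_-/\ell'_i\rfloor$ and $\mathrm{err}_i=W_i^{1/4}$. The *demand* of a level is $\mathrm{Dem}=\lfloor\mathbb E[\mathrm{Base}]-\mathrm{err}\rfloor$.

Tokens are deterministic jobs whose lengths are the lengths of the levels, all of which are powers of 10. We choose their numbers so that, for every level of length $\ell$, the tokens of length at least $\ell$ have total length $\ell\cdot\mathrm{Dem}$. These numbers are nonnegative. Indeed, the rest type has a digit 1 in $\rho_z$ at each level of its module, and $\rho_-$ has one at each key level. These digits outweigh the tolerances, the correction at $c=4$, and the demands of all earlier modules.

This completes the instance. All processing times lie in $\{0,\dots,T\}$, and
$$n=O(m),\qquad \log m=O(20^L).\tag{1}$$

## 3 From schedules to inequalities

In this section we derive necessary and sufficient conditions for finishing on time. A schedule is *successful* if $C_{\max}<T+1$. Since lengths are integers, every machine then has load at most $T$. All statements in Sections 3 to 6 hold outside an event of probability $o(1)$, uniformly over policies. We fix the internal randomness of the policy.

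We use concentration in the following form. A family of jobs is *predictable* if membership is determined when a job starts; a family of items may also be restricted to its real members. Suppose that each member has a certain outcome with probability $\pi$. In starting order, these outcomes form an i.i.d. sequence. By Bernstein's inequality and a union bound over the length of the sequence, the outcome occurs
$$\pi x\pm\tilde O(\sqrt{\pi x}+1)\tag{2}$$
times among $x$ members. We apply (2) to only $\tilde O(1)$ families, class by class.

**Notation 3.1.** The *room* of a machine is $T$ minus the length of its walls. Its *gap* is its room minus the length of its items. For a level of length $\ell$, let $\mathrm{Cap}=\sum_{\text{machines}}\lfloor\text{gap}/\ell\rfloor$.

We number the items of a class in the order in which they start, and give the $x$-th one the $x$-th variable of an i.i.d. sequence. This does not change the law of the process. The *core* of an indexed class or hint class consists of all its items except the first $1/L$-fraction. A class is *open* at time $\tau$ if one of its core items has started by then.

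**Lemma 3.2.** *In a successful schedule, every machine holds one front wall and one rear wall, and they have the same type. Moreover, $\mathrm{Cap}\ge\mathrm{Dem}$ at every level.*

*Proof.* Front and rear walls of type $z$ are within $H/10$ of $a_z$ and $T-a_z$, respectively. Two rear walls do not fit on one machine, so each machine has exactly one. Two front walls do not fit beside it, so each machine also has exactly one front wall. The type of the front wall is at most that of the rear wall. Since both kinds have the same multiset of types, equality holds everywhere.

Tokens of length at least $\ell$ are multiples of $\ell$, so they occupy at most $\ell\lfloor\text{gap}/\ell\rfloor$ on each machine. ∎

We can therefore speak of the type of a machine. Machines of modules after $g$, and minus machines, have room less than $u_g$.

An item is *regular* if a wall of its module was started earlier on its machine. A real item is *seated* if it is regular and is the first real item of its module on that machine. Being seated on a given type is a predictable property. The next lemma shows that items run essentially at the intended times.

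**Lemma 3.3.** *In a successful schedule, the following holds for module $g$.*

(a) *Only $\tilde O(N^{0.335})$ items are irregular, and no class is open before time $a_g$.*

(b) *All but $\tilde O(N^{2/3})$ of the items seated on early machines start before time $a_g+H/2$.*

*Proof.* (a) Every machine holds $O(1)$ real items. We count irregular real items according to the type of their machine.

- Earlier modules have $\tilde O(N^{0.001})$ machines. Later modules and minus machines have no room for the item.
- On a machine of module $g$, the item precedes both walls. The front walls started after such an item form a predictable family. None of them can overrun, since this would leave no room. By (2), there are $\tilde O(N^{1/3})$ such machines.
- Consider the first plus job that starts on a machine already holding a real item. With probability $1-o(1)$ it hits no level, and then the schedule fails. So this case does not occur.
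- The real items started after a plus job form a predictable family. An overrun fits there only if the plus job hits a level of an earlier module, which happens $\tilde O(N^{0.001})$ times. By (2), the family has $\tilde O(N^{1/3+0.001})$ members.

Items are real with probability at least $1/2$, so the bound extends to all irregular items. Regular items start at time $a_g$ or later, and $\tilde O(N^{0.335})$ items cannot open a class.

(b) An item that starts after time $a_g+H/2$ must follow the rear wall, which could otherwise not finish in time. There are $\tilde O(N^{2/3})$ short rear walls. The real items following a rear wall of normal length form a predictable family in which none can overrun, so there are $\tilde O(N^{1/3})$ of them. ∎

**Notation 3.4.** A mark 1 or 2 is *absorbed* if its item is seated on a probe machine. A mark 3 or 4 is absorbed if its item is seated on an early machine. Let $\mathrm{Un}_c$ count the marks $c$ that are not absorbed. Let $\mathrm{Sup}$ and $\mathrm{Loss}$ count the selected plus jobs and the selected minus jobs that hit a given level. In a module, put
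$$\mathrm{Net}_c=\mathrm{Sup}_c-\mathrm{Un}_c\quad(c=1,2,3),\qquad \mathrm{Net}_4=\mathrm{Sup}_3+\mathrm{Sup}_4-\mathrm{Un}_3-\mathrm{Un}_4 .$$
At key level $i$, put $\mathrm{Net}_i=\mathrm{Sup}_i-\mathrm{Loss}_i$.

**Lemma 3.5.**

(a) *In a successful schedule, $\mathrm{Net}\ge-2\,\mathrm{err}$ at every level.*

(b) *Suppose that the walls are paired by type, all gaps are nonnegative, all items are regular, and no machine holds two real items. Then $\mathrm{Net}\ge0$ at a level implies $\mathrm{Cap}\ge\mathrm{Dem}$ at that level.*

*Proof.* We show that $\mathrm{Cap}\le\mathbb E[\mathrm{Base}]+\mathrm{Net}+\mathrm{err}/2$ in case (a), and that $\mathrm{Cap}\ge\mathbb E[\mathrm{Base}]+\mathrm{Net}-\mathrm{err}/2$ in case (b). Both claims then follow, using Lemma 3.2 for (a).

Fix level $c$ of a module. The variable $\mathrm{Base}_c$ deviates from its mean by $\tilde O(N^{1/3})$, plus $\tilde O(t_{L+1}^{3/2}\sqrt N)$ if $c=4$. This is $o(\mathrm{err}_c)$. Each of the following exceptional machines causes an error of $O(1)$, and there are $o(\mathrm{err}_c)$ of them:

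- the $\tilde O(N^{0.001})$ machines that belong to an earlier module or hit one of its levels;
- the $\tilde O(N^{0.335})$ machines with an irregular real item;
- the machines with two marks from $\{1,2\}$, of which there are $\tilde O(1)$ by (2), since only $\tilde O(N^{0.42})$ real items follow such a mark on the same machine;
- for $c\ge2$, the $\tilde O(N^{0.38})$ machines with a mark or hit at level 1;
- for $c\ge3$, the $\tilde O(N^{0.42})$ machines with a mark or hit at level 2.

We consider the other machines. We may ignore foreign items, since they only reduce gaps and do not occur in case (b). Later modules and minus machines contribute 0 to $\mathrm{Cap}$. A plus machine that hits level $c$ contributes 1 if selected, and 0 otherwise. For $c=4$, one that hits level 3 contributes 10 if selected, and 9 otherwise. The other plus machines contribute 0.

Now take a machine of the module. If its front wall overruns, it needs a short rear wall and has room 0. Otherwise its room is $\rho_z$ or $\rho_z+\ell_0$. An overrunning item costs $\ell_0/\ell_c$, as accounted for in $\mathrm{Base}_c$, and otherwise acts as a plain item.

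Suppose that the machine holds $k_0$ plain or overrunning items, $k_3$ marks 3 and $k_4$ marks 4. Then $k_3+k_4<u$. These items change its contribution at levels 4 and 3 by
$$-10k_3-k_4+\Big\lfloor\frac{(\rho_z\bmod\ell_4)+k_3+k_4-k_0u}{\ell_4}\Big\rfloor
\quad\text{and}\quad
-k_3+\Big\lfloor\frac{(\rho_z\bmod\ell_3)+k_3-k_4(\ell_4-1)-k_0u}{\ell_3}\Big\rfloor .$$
The residues are $\ell_4-1$ and $\ell_3-1$ for the early type, and $u$ and $\ell_4+u$ for the other types. Hence each floor is at most 1. It equals 1 only on an early machine whose first real item has a mark counted in $\mathrm{Net}_c$, and that mark is absorbed. With a single real item, the floor is 1 in this situation and 0 otherwise.

For $c\in\{1,2\}$, the machine has at most one mark $c$. We have $(\rho_z\bmod\ell_c)+\Delta\le\ell_c$, with equality only for the probe type. So the mark lowers the contribution by at least 1, unless it is the only real item on a probe machine. If it is the only real item, the decrease is exactly 0 on a probe machine and exactly 1 elsewhere. A single shorter item costs nothing, since it fits into $\rho_z\bmod\ell_c$. Summing over all machines proves the two bounds.

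At key level $i$, the exceptional machines are those of the modules and those that hit a longer level. There are $\tilde O(W_i^{0.01})$ of them. Any other plus machine contributes 1 if it is selected and hits level $i$, and 0 otherwise. Any other minus machine contributes $\lfloor\rho_-/\ell'_i\rfloor$, reduced by 1 if it is selected and hits level $i$. ∎

## 4 The choice of a key

In this section we show that a policy cannot profitably mix several keys. A schedule *uses* the key $\kappa$ if, at every level $c$ of every module,
$$\mathrm{Sup}_c=\mu_c(\kappa)\pm\tilde O\big(\sqrt{\mu_c(\kappa)}+1\big).$$

**Lemma 4.1.**

(a) *For every policy, the probability of a successful schedule that uses no key is at most $\eta+o(1)$.*

(b) *Suppose that a policy chooses $\kappa$, and then selects as many plus jobs and minus jobs of $\kappa$ as possible. Then it uses $\kappa$. Given the history up to its choice, $\mathrm{Net}\ge0$ holds at all key levels with probability at least $1-\eta-o(1)$.*

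*Proof.* The front walls of each of the two types are i.i.d. We may therefore draw in advance, for each machine and each of these types, the length of the first such wall that runs there.

In a successful schedule, all key jobs start before time $T/2$, and no key job can end by that time. Condition on the pre-drawn lengths and on everything observed up to time $T/2$. This determines the selected jobs, while the lengths of the key jobs keep their original independent laws. In each type, $M(1\pm M^{-1/3})$ jobs are selected. Let $\theta$ and $\theta^-$ be the distributions of the keys of the selected plus jobs and minus jobs.

A key job hits some level with probability $O(M^{-0.99})$, and there are $\tilde O(M)$ key jobs. By Le Cam's inequality, all the counts $\mathrm{Sup}$ and $\mathrm{Loss}$ are jointly within total variation distance $o(1)$ of independent Poisson variables. Their means are $\mathbb E_\theta[\mu]+o(1)$ and $\mathbb E_{\theta^-}[\mu^-]+o(1)$.

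If some key has $\theta$-mass at least $1-(s+1)B^{-1/2}$, then the means at the module levels are $\mu_c(\kappa)+o(1)$. The schedule then uses that key.

In case (b), the other keys have mass $O(M^{-1/3})$ in both types. At the first level of a test, $\mathrm{Net}$ has mean $\omega\sqrt{V(\kappa)}+o(1)$ and variance $(2+o(1))V(\kappa)$. It is thus negative with probability $\Psi(\omega/\sqrt2)+o(1)$. At the second level, its mean is $W_{i+1}^{2/3}+o(1)$ and its variance is $O(W_{i+1})$. A union bound over the $2(s+1)\nu$ tests proves (b).

For (a), suppose that no key has mass at least $1-(s+1)B^{-1/2}$. Then some coordinate $d$ has marginal masses $\theta_1,\dots,\theta_Q$ that are all below $1-B^{-1/2}$. Let $b^*$ be a value of largest mass. One side of $b^*$ carries mass at least $B^{-1/2}/2$. Choose the sign for which $V$ increases towards that side.

Write $V_b$ for the value of $V$ at $b$. Distinct values differ by a factor of at least $B$, so
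$$\big(\mathbb E_\theta\sqrt V\big)^2\le\sum_b\theta_b^2V_b+2B^{-1/2}\,\mathbb E_\theta V .$$
We have $\theta_b\le1/2$ for $b\ne b^*$, and $V_{b^*}\le2B^{-1/2}\,\mathbb E_\theta V$. Therefore
$$\big(\mathbb E_\theta\sqrt V\big)^2\le\big(\tfrac12+o(1)\big)\,\mathbb E_\theta V.\tag{3}$$

Consider the $\nu$ tests with this coordinate and sign. Suppose that one of them has $\mathbb E_\theta V>\mathbb E_{\theta^-}V+1$. Then $\mathrm{Net}_{i+1}$ has mean at most $-W_{i+1}^{0.99}/2$ and variance $O(W_{i+1})$, so it violates Lemma 3.5(a).

Otherwise, in each of these tests, $\mathrm{Net}_i$ has mean at most $\omega\,\mathbb E_\theta\sqrt V+2$ and variance at least $2\,\mathbb E_\theta V-2$. By (3) and the normal approximation, $\mathrm{Net}_i\ge-2W_i^{1/4}$ holds with probability at most $1-\Psi(\omega/2)+o(1)$. By independence, all $\nu$ tests pass with probability at most $\eta+o(1)$. ∎

## 5 Tables and tracks

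In this section we determine what the use of a key says about the items. Let
$$\tau_1=a_1+H/2,\qquad\tau_2=a_{s+2}+H/2 .$$
Thus $\tau_1$ precedes the early times of all tracks. The time $\tau_2$ follows those of the scouting tracks, and precedes that of the final track and all probe times.

**Lemma 5.1.** *Consider a successful schedule that uses $\kappa$.*

(a) *No class inspected by $\kappa$ is open at time $\tau_2$.*

(b) *At most $(1+\gamma)\beta$ vertex classes are not open at time $\tau_1$. At most one string class is not open at time $\tau_2$.*

*Proof.* (a) Let $\kappa$ inspect class $v$. Let $y_wN$ be the number of items of indexed class $w$ that are seated on probe machines, so that $\sum_wy_w\le1$. For $c=1,2$, the tolerance and the deviations in (2) are $o(\zeta N\pi_c(v))$. Lemma 3.5(a) therefore gives
$$\sum_wy_w\pi_c(w)\ge(1-2\zeta)\pi_c(v).$$
Put $x_w=w/J$ and $x=v/J$. Remove the powers of $N$, and add $2x$ times the inequality for $c=1$ to the one for $c=2$. We obtain
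$$\sum_wy_w\big(2+x^2-(x_w-x)^2\big)\ge(1-2\zeta)(2+x^2).$$
Since $(x_w-x)^2\ge J^{-2}$ for $w\ne v$, this yields $1-y_v\le6\zeta J^2=6/L^2$. Items seated on probe machines start after $\tau_2$, so fewer than $N/L$ items of class $v$ start by then.

(b) In a table with budget $\beta'$, Lemma 3.5(a) at level 4 and (2) show that at most $(\beta'+2L^{-2})N$ items are not seated on early machines. By Lemma 3.3(b), at most $(\beta'+3L^{-2})N$ items are unstarted at the stated time. Each class that is not open accounts for at least $(1-1/L)N$ of them. ∎

**Notation 5.2.** In a track, let $Z_k$ and $Y_k$ be the numbers of vanishing items in the cores of indexed class $k$ and hint class $k$, each standardized to mean 0 and variance 1. All these variables are independent. Define the events
$$\mathcal W_k^\pm=\{Z_k+Y_k/K\ge K\pm2L^{-1/4}\}.$$

**Lemma 5.3.** *In a track, simultaneously for all $k$,*
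$$\frac{A_k-\sum_{i\le k}R_i}{\sigma_k}=Z_k+\frac{Y_k}K-K\pm L^{-1/4}.\tag{4}$$
*Moreover, uniformly in $k$,*
$$\mathbb E\,\Big|\frac{\mathbb P[\mathcal W_k^\pm\mid Y_k]}{\Psi(K)}-e^{Y_k}\Big|=o(1).\tag{5}$$

*Proof.* In every class, the numbers of vanishing items inside and outside the core are within $L^{1/8}$ standard deviations of their means. The items of block $k$ outside the cores thus contribute $O(L^{-3/8})$ to the left side of (4). Earlier blocks contribute $O(L^{-3})$, since $\sigma_{i-1}/\sigma_i=O(L^{-5})$. The cores contribute $(1-1/L)^{1/2}(Z_k+Y_k/K)$. This proves (4).

By the Berry–Esseen theorem,
$$\mathbb P[\mathcal W_k^\pm\mid Y_k=y]=\Psi\big(K-y/K\pm2L^{-1/4}\big)+O(N^{-1/3}).$$
Divided by $\Psi(K)$, this tends to $e^y$ uniformly on bounded sets. The ratio is also $O(e^{2|y|})$, because the normal hazard rate is at most $K+1$ on $(-\infty,K]$. Finally, $\mathbb E[e^{3|Y_k|}]=O(1)$, so (5) follows by uniform integrability. ∎

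The next lemma shows that a block can only be claimed if it is lucky. Its proof explains the choice of the $t_i$. The marks of later blocks are so rare that their fluctuations are negligible compared with the effect of block $k$.

**Lemma 5.4.** *If a successful schedule uses a key that claims block $k$ of a track, then $\mathcal W_k^-$ occurs. If this is a scouting track, its indexed class $k$ is open at time $\tau_2$.*

*Proof.* Let $x_i$ and $y_i$ be the numbers of real items in block $i$ and in filler class $i$ that are not seated on early machines. Put
$$w_4=2/t_k,\qquad w_3=2/q_{k+1}\ge w_4,\qquad\varepsilon^*=t_1^{1/5}\sqrt N .$$
Multiply the inequalities of Lemma 3.5(a) at levels 4 and 3 by $w_4$ and $w_3-w_4$, and add them. This gives
$$w_4(\mathrm{Un}_4-\mathrm{Sup}_4)+w_3(\mathrm{Un}_3-\mathrm{Sup}_3)\le2w_4\,\mathrm{err}_4+2w_3\,\mathrm{err}_3=o(\varepsilon^*).$$

We bound the terms with (2). A block $i\le k$ has at least $t_ix_i/2-\tilde O(1)$ unabsorbed marks, and $w_4t_i/2\ge1$. A block $i>k$ has at least $t_ix_i-\tilde O(t_k^{3/2}\sqrt N)$ unabsorbed marks. Also,
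$$\mathrm{Sup}_4\le\sum_{i>k}t_iR_i+2t_k^{5/4}\sqrt N .$$
After multiplication by $w_4$, all error terms are $o(\varepsilon^*)$. The filler classes are treated in the same way, with $q_{k+1}$ in place of $t_k$ and with the ranges $i\le k$ and $i>k$ exchanged. Altogether,
$$\sum_{i\le k}x_i+\sum_{i>k}y_i\ \le\ \sum_{i>k}w_4t_i\,(R_i-x_i)+\sum_{i\le k}w_3q_i\,(C_i-y_i)+\varepsilon^*.\tag{6}$$

All coefficients on the right are at most $2t_1^2\le1$. Hence the number of items seated on early machines satisfies
$$\sum_i(R_i-x_i)+\sum_i(C_i-y_i)\ \ge\ \sum_{i\le k}R_i+\sum_{i>k}C_i-\varepsilon^*\ =\ \sum_{i\le k}R_i+A_L-A_k-\varepsilon^*.$$
This number is at most the number of early front walls that do not overrun, which is $A_L\pm\tilde O(N^{1/3})$. So $\sum_{i\le k}R_i\le A_k+2\varepsilon^*$. Since $\varepsilon^*=o(\sigma_1/L)$, equation (4) gives $\mathcal W_k^-$.

Inequality (6) also gives $x_k\le\tilde O(t_1^2N)+\varepsilon^*=o(N)$. So at least $N/2$ items of indexed class $k$ are seated on early machines. The second claim follows from Lemma 3.3(b). ∎

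## 6 The probability of finishing on time

We now treat satisfiable and unsatisfiable formulas in turn. We write $Y_{ik}$ and $\mathcal W^\pm_{ik}$ for the $i$-th scouting track, and $\mathcal W^\pm_j$ for the final track. The set of *good hints* is
$$G=\{(i,k):Y_{ik}\ge0\}.$$
Put $\xi=\lambda/L$ and $\xi'=2\sqrt e\,s\Lambda\lambda/L$. By (5), $\mathbb P[\mathcal W_j^\pm]=(1+o(1))\xi'$. By the definition of $S$,
$$\xi\,\mathbb E\Big[\sum_{(i,k)\in G}e^{Y_{ik}}\Big]+\xi'L=S+o(1).\tag{7}$$

**Proposition 6.1.** *If $\varphi$ is satisfiable, there is a policy with*
$$\mathbb P[C_{\max}\le T]\ge S-2\eta-o(1),\qquad \mathbb P[C_{\max}\le T+1]=1-o(1),$$
*and $C_{\max}=O(1)$ in every realization.*

*Proof.* At time 0, start one front wall on each machine. At time $a_z$, the policy runs items on the free machines of type $z$, one item after another. A machine is used until it receives a real item.

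Afterwards, each of these machines immediately takes a rear wall of its type. Walls of normal length are handed out first. The machines with an overrun become free last, and there are fewer of them than short rear walls. So all gaps are nonnegative, and Lemma 3.5(b) applies.

*The early machines.* The policy treats the modules in order.

1. In the vertex table, it runs all classes outside a fixed vertex cover of size at most $\beta$.
2. In each scouting track, for $k=1,\dots,L$, it runs hint class $k$. If $Y_{ik}\ge0$, it also runs indexed class $k$. If then $\mathcal W^+_{ik}$ occurs, it *wins*: it runs all remaining items of the blocks up to $k$ and all filler classes above $k$, and leaves the track.
3. In the string table, it runs all classes except one class $r$. It takes $r=G$ if it has not won so far, and $r=\emptyset$ otherwise. Note that $G\in\mathcal R$ with probability $1-o(1)$.
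4. It treats the final track like a scouting track, except that it runs each indexed class regardless of the hint.

In a win there are enough early machines. Indeed, (4) gives
$$\sum_{i\le k}R_i+\sum_{i>k}C_i\le A_L-L^{-1/4}\sigma_k,$$
and $L^{-1/4}\sigma_k$ exceeds the fluctuation $\tilde O(N^{1/3})$ in the number of free machines. Without a win, machines can run out only during the last indexed class, and the policy then leaves the track.

*The key.* If the policy has won at $(i,k)$, it chooses that scouting key. Otherwise, if it has won at block $j$ of the final track, it chooses $(G,j,v)$, where $v$ is an endpoint of $e_j(G)$ in the cover. If it has not won, it chooses any scouting key. It selects key jobs as in Lemma 4.1(b). This is possible because the selecting front walls are identified at time $a_z-1$.

Every class inspected by the chosen key is still untouched. The policy runs it on the probe machines as long as they last, which seats at least $(1-\zeta/2)N$ of its items. All remaining items go to the rest machines.

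Suppose that the policy has won. Then $\mathrm{Net}\ge0$ at all module levels, because in each case the supply exceeds the unabsorbed marks by more than the deviations in (2).

- For the default supply, the margin is at least $\bar\mu_c$. If $\bar\mu_c=0$, there are no marks.
- For an inspection, it is at least $\zeta N\pi_c(v)/2$.
- For a budget, it is at least $t_1N/L^2$.
- For a claim, the margins are $t_k^{5/4}\sqrt N$ and $q_{k+1}^{5/4}\sqrt N$. The deviations are $\tilde O(t_k^{3/2}\sqrt N)$ and $\tilde O(q_{k+1}^{3/2}\sqrt N)$.

The events $\{Y_{ik}\ge0\}\cap\mathcal W_{ik}^+$ and $\mathcal W^+_j$ are independent. By (5) and (7), their probabilities add up to $S+o(1)$. So the policy wins with probability at least $S-S^2-o(1)\ge S-\eta-o(1)$. By Lemmas 4.1(b) and 3.5(b), $\mathrm{Cap}\ge\mathrm{Dem}$ holds at all levels with probability at least $S-2\eta-o(1)$.

Now increase all gaps by 1. Every plus job then counts as selected, and no minus job does. The supplies of all keys add up, so $\mathrm{Net}\ge0$ at the key levels. At each module level, some key offers the default supply, except at level 4 of the tables, where the policy always respects the budget. Hence the increased gaps satisfy $\mathrm{Cap}\ge\mathrm{Dem}$ at all levels, whether or not the policy has won.

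*The tokens.* After its rear wall, a machine repeatedly starts the longest remaining token that can end by the current deadline. The deadline is $T$ at first. It becomes $T+1$ at the first integer time at which some remaining token can no longer end by $T$.

Suppose that a token of length $\ell$ causes this change. Then every machine has started tokens of length at least $\ell$ with total length $\ell\lfloor\text{gap}/\ell\rfloor$. Hence $\mathrm{Cap}<\mathrm{Dem}$ at this level. Similarly, if a token of length $\ell$ misses the deadline $T+1$, then every machine has taken such tokens with total length $\ell\lfloor(\text{gap}+1)/\ell\rfloor$. The increased gaps then violate the demand. This proves both probability bounds.

If the plan cannot be followed, or if jobs remain at time $T+1$, the policy switches to list scheduling. By (1), the makespan is always $O(1)$. ∎

**Proposition 6.2.** *If $\varphi$ is unsatisfiable, every policy satisfies $\mathbb P[C_{\max}<T+1]\le S-7\eta+o(1)$.*

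*Proof.* We read off the moves of the game from the schedule.

- $U$ is the set of vertices whose classes are not open at time $\tau_1$. We reset $U=\emptyset$ if $|U|>(1+\gamma)\beta$, or if a class of a scouting track is open at $\tau_1$.
- $r$ is the unique string whose class is not open at time $\tau_2$. If there is no unique such string, $r=\emptyset$.
- $\mathcal X$ is the set of pairs $(i,k)$ such that indexed class $k$ of the $i$-th scouting track is open at time $\tau_2$.
- $\mathcal J$ is the set of indices $j$ such that $U$ covers $e_j(r)$ and no pair $(i,j)$ lies in $\mathcal X\setminus r$. We reset $\mathcal J=\emptyset$ if a class of the final track is open at $\tau_2$.

Until the policy starts a core item of a class, its actions do not depend on that core. Consequently:

- $U$ is independent of $G$;
- the event $(i,k)\in\mathcal X$ and the variable $Y_{ik}$ are jointly independent of $Z_{ik}$;
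- $\mathcal J$ is independent of the cores of the final track.

Consider a successful schedule that uses a key. By Lemmas 3.3(a) and 5.1(b), no reset takes place. If the key is $(i,k)$, Lemma 5.4 shows that $(i,k)\in\mathcal X$ and that $\mathcal W_{ik}^-$ occurs. If it is a final key with index $j$, Lemmas 5.1 and 5.4 show that its string is $r$, that $j\in\mathcal J$, and that $\mathcal W_j^-$ occurs. A union bound, Lemma 4.1(a) and (5) give
$$\mathbb P[C_{\max}<T+1]\le\eta+o(1)+\mathbb E\Big[\xi\sum_{\mathcal X}e^{Y_{ik}}+\xi'|\mathcal J|\Big].\tag{8}$$

Let $F$ be the number of indices $j$ for which $U$ does not cover $e_j(r)$. We have
$$|\mathcal J|\le L-\frac{|\mathcal X\setminus r|}{2s}-\frac F2,\qquad 
\sum_{\mathcal X}e^{Y_{ik}}\le\sum_re^{Y_{ik}}+\Lambda|\mathcal X\setminus r|+\sum_{i,k}(e^{Y_{ik}}-\Lambda)^+ .$$
By the definition of $G$,
$$\sum_re^{Y_{ik}}=\sum_Ge^{Y_{ik}}-\sum_{G\triangle r}|e^{Y_{ik}}-1|+|r|-|G| .$$
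Since $\xi'\ge2s\Lambda\xi$, the terms in $|\mathcal X\setminus r|$ have a nonpositive sum. Moreover $\mathbb E[|r|-|G|]\le o(L)$, because $r\in\mathcal R$. By (7) and the choice of $\Lambda$, the expectation in (8) is at most
$$S+\frac{\lambda s\delta^2}{16}-\xi\,\mathbb E\Big[\sum_{G\triangle r}|e^{Y_{ik}}-1|+s\Lambda F\Big]+o(1).\tag{9}$$

It remains to bound the last expectation from below. Fix $U$. It leaves a $\gamma$-fraction of the edge list uncovered, by Proposition 2.1. Call a string *bad* if fewer than $\gamma L/2$ of its $L$ edges are uncovered. By Proposition 2.2, at most a $2^{-c_0L}$-fraction of the strings are bad.

By the choice of $\delta$, only an $o(1)$-fraction of all strings lie within Hamming distance $\delta sL$ of a bad one. The set $G$ is independent of $U$, and within total variation distance $o(1)$ of a uniform string. So, with probability $1-o(1)$, one of the following cases occurs.

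- The string $r$ is not bad. Then $s\Lambda F\ge s\Lambda\gamma L/2\ge\delta^2sL/8$.
- We have $|G\triangle r|\ge\delta sL$. Since $\mathbb P[|Y_{ik}|\le\delta/2]\le0.4\delta+o(1)$, at most $\delta sL/2$ pairs have $|Y_{ik}|\le\delta/2$. All other pairs satisfy $|e^{Y_{ik}}-1|\ge\delta/4$. So the sum over $G\triangle r$ is at least $\delta^2sL/8$.

Hence (9) is at most $S-\lambda s\delta^2/16+o(1)=S-8\eta+o(1)$. Together with (8), this proves the claim. ∎

## 7 Hardness of approximation

We can now prove the main result.

**Theorem 7.1.** *For every $\alpha>0$ there are constants $T\in\mathbb N$ and $S,\eta>0$, and a deterministic algorithm with the following properties. Given a 3-CNF formula $\varphi$, it constructs in time $2^{O(|\varphi|^\alpha)}$ an instance of $P\|\mathbb E[C_{\max}]$ with processing times in $\{0,\dots,T\}$.*

(i) *If $\varphi$ is satisfiable, some policy has*
$$\mathbb P[C_{\max}\le T]\ge S-3\eta\quad\text{and}\quad\mathbb E[\max(C_{\max},T)]\le T+1-S+3\eta .$$

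(ii) *If $\varphi$ is unsatisfiable, every policy has*
$$\mathbb P[C_{\max}<T+1]\le S-6\eta\quad\text{and}\quad\mathbb E[\min(C_{\max},T+1)]\ge T+1-S+6\eta .$$

*Proof.* The construction takes time polynomial in $m$. By (1) and $L=\lceil4h/s\rceil$, we have $\log m=O((4^h)^{9/s})$. Since $4^h$ is polynomial in $|\varphi|$, a large enough constant $s$ gives the running time. We may assume that $L$ is large, by repeating the edge list if necessary.

Part (i) follows from Proposition 6.1. For part (ii), note that some front wall overruns with probability $1-o(1)$. In a successful schedule its machine has load $T$. Therefore
$$\mathbb E[\min(C_{\max},T+1)]\ge T+1-\mathbb P[C_{\max}<T+1]-o(1),$$
and Proposition 6.2 applies. ∎

**Corollary 7.2.**

(a) *The value $OPT$ has no PTAS, unless 3-SAT can be decided in time $2^{O(|\varphi|^\alpha)}$ for every $\alpha>0$.*

(b) *Under ETH, for every $k$ there are constants $\varepsilon>0$ and $T$ such that $OPT$ cannot be approximated within $1+\varepsilon$ in time $\exp(O(\log^kn))$, even for processing times in $\{0,\dots,T\}$.*

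(c) *Both statements hold for algorithms that implement a $(1+\varepsilon)$-approximate policy, under the corresponding assumptions on randomized algorithms.*

*Proof.* Let $\varepsilon=\eta/(T+1)$. The optimal values in the two cases of Theorem 7.1 differ by a factor of at least $1+3\varepsilon$. This gives (a), and it gives (b) by taking $\alpha<1/k$.

For (c), a $(1+\varepsilon)$-approximate policy has expected makespan at most $T+1-S+4\eta$ in case (i). A constant number of simulations estimates $\mathbb E[\min(C_{\max},T+1)]$ within $\eta/2$, with probability at least $2/3$. This separates the two cases. ∎

**Remark 7.3.** After dividing all times by $T$, Theorem 7.1 is a statement about extensible bins of unit capacity. The expected cost $\mathbb E[\max_i\max(X_i,1)]$ of the most extended bin has no PTAS under the same assumptions. Under randomized ETH, the largest probability of avoiding overtime cannot be attained within an additive constant, even if the algorithm may use bins of capacity $1+1/(2T)$.

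**Remark 7.4.** Processing times equal to zero are not essential. Replace them by $n^{-2}$. This cannot decrease $OPT$, and it delays the policy of Proposition 6.1 by at most $1/n$.

## 8 Conclusion and Future work

We showed that the approximation scheme of Hochbaum and Shmoys has no counterpart for independent stochastic jobs, unless NP has randomized subexponential-time algorithms. The obstacle is not the packing of many different sizes, since the hard instances have only constantly many. It lies in deciding which jobs to try, and when, as their outcomes become known.

Our assumption is stronger than $\mathrm P\ne\mathrm{NP}$, and the constant $\varepsilon$ is very small. The reduction encodes only polylogarithmically many constraints. It therefore leaves open whether the problem is APX-hard, or admits a quasi-polynomial scheme whose exponent grows as $\varepsilon\to0$. The best constant achievable in polynomial time also remains to be determined. Finally, the proof depends on a single late machine being costly, so it does not apply to the additive objective of SEBP.
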